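\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\p}{\dim_{\z[\frac{1}{p}]}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.} }{$\blacksquare$\par\bigskip}

\begin{document}

\title{\bf Raising dimension by $2$ with $p$-adic actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin proved that, for $n\geq 2$, an $(n+2)$-dimensional compactum $X$ is the
orbit space of an action of the $p$-adic integers on an $n$-dimensional
compactum exactly when $\p X\leq n$. We give a short proof of this theorem, in
which the covering compactum is obtained from $X$ by repeatedly extracting roots
of complex-valued functions. The proof also works for $n=1$. In particular, the
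$p$-adic integers act on a $1$-dimensional compactum with a $3$-dimensional
orbit space, which answers a question of Levin.
\bigskip
\\
{\bf Math. Subj. Class.:} 55M10, 22C05 (54F45)
\end{abstract}

\section{Introduction}

The study of continuous actions of the group $A_p$ of $p$-adic integers on
compacta (compact metrizable spaces) grew out of the Hilbert--Smith conjecture,
which amounts to saying that $A_p$ has no effective action on a connected
manifold. (A proof of the conjecture was recently announced in \cite{openai}; it
plays no role here.) By a theorem of Yang \cite{yang}, the orbit space of such an
action on an $n$-manifold would have dimension $n+2$ or $\infty$. Raymond and
Williams \cite{raymond-williams} showed that the jump from $n$ to $n+2$ does
occur for actions on compacta when $n\geq 2$. Levin simplified their example
\cite{levin-rw} and then, again for $n\geq 2$, determined all the orbit spaces
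that arise in this way \cite{levin-main}. The purpose of this paper is to give a
short proof of Levin's characterization which includes the case $n=1$, left open
in \cite{levin-main}.

For an abelian group $R$ and a compactum $X$, the inequality $\dim_R X\leq n$
means that the \v{C}ech cohomology group $H^{n+1}(X,F;R)$ is zero for all closed
$F\subset X$. Equivalently, $K(R,n)$ is an absolute extensor for $X$, that is,
all maps from closed subsets of $X$ to $K(R,n)$ extend over $X$
\cite{dranishnikov-survey}.

\begin{theorem}
\label{main-th}
Let $p$ be a prime, $n\geq 1$, and $X$ a compactum with $\dim X=n+2$. There is an
action of $A_p$ on an $n$-dimensional compactum $Z$ with $Z/A_p=X$ if and only if
$\p X\leq n$.
\end{theorem}

The proof in \cite{levin-main} builds a model action from a sequence of
simplicial complexes and pulls it back along a light map from $X$ to the orbit
space of the model. We work directly over $X$ and use no triangulations. The
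space $Z$ is the set of points $(x,z_0,z_1,\dots)\in X\times\co^\infty$ satisfying
$$z_0=w_0(x),\qquad z_{k+1}^{\,q_k}=f_k(x)\,z_k\quad (k\geq 0)$$
for suitable functions $w_0,f_k:X\to\co$ and powers $q_k$ of $p$, and $A_p$
multiplies the coordinates $z_k$ by roots of unity. Each new equation solves one
extension problem for maps to $S^n$. This is possible because general position
confines such a problem to a set that projects injectively to $X$, and over that
set $f_k(x)z_k$ can be prescribed at will. Besides classical dimension theory,
the construction needs only Dranishnikov's extension criterion, which is also
used in \cite{levin-main}.

Several ingredients are borrowed. Solving countably many extension problems along
a tower of finite group actions is the scheme of \cite{levin-cantor}, and versions
of Proposition \ref{power} appear in \cite{levin-cantor,levin-free}. Extension
problems for maps to $S^1$ are solved by pulling back $z\mapsto z^q$ in
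\cite{levin-cantor,levin-abelian}. The latter paper also restricts an orbit map to
a set on which it is injective, although by other means and for a different step.
Branching in codimension $2$ is already present in \cite{levin-rw,levin-main}.
Adjoining roots of continuous functions along an inverse system goes back to Cole
\cite{cole}; see also \cite{bdkk}.

Section 2 describes the root construction and the general position argument.
Section 3 shows how a single root solves an extension problem. Theorem
\ref{main-th} is proved in Section 4, and Section 5 contains some remarks.

\section{Auxiliary constructions and general position}

Fix $p$ and $n\geq 1$. We identify $\re^{n+1}$ with $\co\times\re^{n-1}$ and put
$E=\re^{n+1}\setminus\{0\}$. Maps and functions are continuous, and spaces of
maps carry the supremum metric. A map is {\bf light} if its fibers have dimension
$\leq 0$. We use the Tietze theorem, the sum theorem for dimension, and the
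following classical facts about a compactum $Y$, see
\cite{hurewicz-wallman} and \cite[\S 45]{kuratowski}.

\begin{itemize}
\item[(D1)] If $Y$ has a light map to a compactum $X$, then $\dim Y\leq\dim X$.
\item[(D2)] The light maps $Y\to\re^k$ are dense among all maps if $\dim Y\leq k$.
The maps $Y\to\re^k$ without zeros are dense if $\dim Y<k$.
\item[(D3)] $\dim Y\leq n$ if and only if $S^n$ (equivalently, $E$) is an absolute
extensor for $Y$.
\item[(D4)] If two maps from a closed subset of $Y$ to $E$ are homotopic and one
of them extends to a map $Y\to E$, then so does the other.
\end{itemize}

Let $C_m\subset\co$ be the group of $m$-th roots of unity. A {\bf cyclic cover}
of a compactum $X$ will mean a compactum $Y$ together with
\begin{itemize}
\item an action of $C_m$ on $Y$, where $m\geq 1$ is a power of $p$;
\item a surjective map $\pi:Y\to X$ whose fibers are the orbits;
\item a function $w:Y\to\co$ with $w(\zeta y)=\zeta w(y)$ for all $\zeta\in C_m$
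and $y\in Y$.
\end{itemize}
The action is then free outside $w^{-1}(0)$, and $\dim Y\leq\dim X$ by (D1). We
call the cover {\bf good} if $\dim w^{-1}(0)\leq n$.

Given a cyclic cover $Y$, a power $q$ of $p$ and a function $f:X\to\co$, define
the compactum
$$Y(q,f)=\{(y,z)\in Y\times\co:\ z^q=f(\pi(y))\,w(y)\}.$$
We write $\omega:Y(q,f)\to Y$ for the projection, which is onto.

\begin{proposition}
\label{root}
The formulas
$$\zeta(y,z)=(\zeta^q y,\zeta z)\ \ (\zeta\in C_{mq}),\qquad
\pi'=\pi\circ\omega,\qquad w'(y,z)=z$$
make $Y(q,f)$ a cyclic cover of $X$. It is good if $Y$ is good and
$\dim f^{-1}(0)\leq n$.
\end{proposition}
\begin{proof}
The element $\zeta$ multiplies both sides of the defining equation by $\zeta^q$,
so the action is well defined. Clearly $\pi'$ is invariant and $w'$ is equivariant.
Suppose that $(y,z)$ and $(y',z')$ lie over the same point of $X$. Since
$\zeta\mapsto\zeta^q$ maps $C_{mq}$ onto $C_m$, we can move $(y,z)$ in its orbit so
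that $y=y'$. Then $z^q=(z')^q$, and the two points differ by an element of
$C_q\subset C_{mq}$. Hence the fibers of $\pi'$ are the orbits. Finally, the zero
set of $w'$ is homeomorphic to $w^{-1}(0)\cup\pi^{-1}(f^{-1}(0))$, so the last
assertion follows from (D1) and the sum theorem.
\end{proof}

\begin{proposition}
\label{position}
Let $Y$ be a good cyclic cover of a compactum $X$ with $\dim X\leq n+2$, and let
$g:A\to E$ be a map from a closed subset $A$ of $Y$. Then there are an extension
$G:Y\to\re^{n+1}$ of $g$ and a closed neighborhood $V$ of $G^{-1}(0)$ such that
$V$ misses $A\cup w^{-1}(0)$ and $\pi$ is injective on $V$.
\end{proposition}
\begin{proof}
By (D3), $g$ extends to a map $A\cup w^{-1}(0)\to E$, so we may assume that
$w^{-1}(0)\subset A$. Let $\mathcal G$ be the space of all extensions
$Y\to\re^{n+1}$ of $g$. Fix $G_0\in\mathcal G$ and $\epsilon>0$ such that
$K=\{y:|G_0(y)|\leq\epsilon\}$ misses $A$. An element $\zeta\neq 1$ of $C_m$ fixes
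no point of $K$. Hence we can write $K\cap\zeta^{-1}K$ as a finite union of
compact sets $B$ with $B\cap\zeta B=\emptyset$.

For each of these finitely many pairs $(\zeta,B)$, consider the set of those
$G\in\mathcal G$ for which the map
$$B\to\re^{2n+2},\qquad y\mapsto (G(y),G(\zeta y)),$$
has no zeros. This set is open. It is also dense. Indeed, $\dim B\leq n+2<2n+2$,
so by (D2) an arbitrarily small change of the displayed map removes its zeros.
Since $A$, $B$ and $\zeta B$ are pairwise disjoint, the Tietze theorem realizes this
change by an equally small change of $G$ within $\mathcal G$.

Choose $G$ in all these sets with $|G-G_0|<\epsilon$. Then $N=G^{-1}(0)$ lies in
$K$. If $y$ and $\zeta y$ were both in $N$ for some $\zeta\neq 1$, then $y$ would lie
in one of the sets $B$ associated with $\zeta$, contrary to the choice of $G$. Thus
the compact set $N$ misses $A$ and all $\zeta N$ with $\zeta\neq 1$. A small closed
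neighborhood $V$ of $N$ therefore misses $A$ and all $\zeta V$ with $\zeta\neq 1$,
as required.
\end{proof}

\section{Cohomological dimension and extension of maps}

Dranishnikov's extension criterion \cite{dranishnikov-extension} is the following
statement: if $X$ is a finite-dimensional compactum and $T$ is a simply connected
CW-complex with $\dim_{H_k(T)}X\leq k$ for all $k\geq 2$, then $T$ is an absolute
extensor for $X$. Throughout this section $X$ is a compactum with
$$\dim X\leq n+2\qquad\mbox{and}\qquad \p X\leq n.$$

\begin{proposition}
\label{power}
Let $B\subset X$ be closed and let $(u,v):B\to E\subset\co\times\re^{n-1}$ be a map.
Then there is a power $q>1$ of $p$ such that $(u^q,v)$ extends to a map $X\to E$.
\end{proposition}
\begin{proof}
Let $T$ be the infinite telescope of maps $S^n\to S^n\to\cdots$ of degree $p$. For
$n=1$ it is a $K(\z[\frac1p],1)$. For $n\geq 2$ it is simply connected, and its only
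nonzero reduced homology group is $H_n(T)=\z[\frac1p]$. In both cases $T$ is an
absolute extensor for $X$.

Let $r:E\to S^n$ be the radial retraction. Regard $r\circ(u,v)$ as a map to the first
sphere of $T$ and extend it over $X$. The image of the extension lies in a finite
subtelescope of positive length, which we collapse to its last sphere. This shows
that $r\circ(u,v)$, followed by a self-map of $S^n$ of some degree $q=p^s>1$, extends
over $X$. The self-map $(z,t)\mapsto(z^q,t)$ of $E\simeq S^n$ also has degree $q$.
Maps of equal degree are homotopic, so (D4) completes the proof.
\end{proof}

\begin{proposition}
\label{step}
Let $Y$ be a good cyclic cover of $X$ and let $g:A\to E$ be a map from a closed
subset $A$ of $Y$. Then there are a power $q>1$ of $p$ and a function $f:X\to\co$ such
that $Y(q,f)$ is good and $g\circ\omega:\omega^{-1}(A)\to E$ extends to a map
$Y(q,f)\to E$.
\end{proposition}
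\begin{proof}
Take $G=(u,v):Y\to\co\times\re^{n-1}$ and $V$ from Proposition \ref{position}. The
map $\pi$ embeds $V$ in $X$, and $G$ has no zeros on the boundary $\partial V$ of $V$
in $Y$. Proposition \ref{power}, applied to $\pi(\partial V)$, gives $q$ and a map
$(a,b):X\to E$ with
$$a\circ\pi=u^q\quad\mbox{and}\quad b\circ\pi=v\quad\mbox{on }\partial V.$$
Since $w$ has no zeros on $V$, the Tietze theorem gives a function $f:X\to\co$ with
$$f(\pi(y))\,w(y)=\sqrt{-1}\;a(\pi(y))\quad\mbox{for } y\in V.$$

We first show that $g\circ\omega$ extends over $Y(q,f)$. Over $V$, this space is
defined by the equation $z^q=\sqrt{-1}\;a(\pi(y))$. Hence
$$H(y,z)=(z,\,b(\pi(y)))$$
has no zeros on $\omega^{-1}(V)$. For $y\in\partial V$ we have $H(y,z)=(z,v(y))$
and $z^q=\sqrt{-1}\;u(y)^q$, and we claim that the segment from $H(y,z)$ to
$G(y)=(u(y),v(y))$ misses $0$. This is clear if $v(y)\neq 0$. If $v(y)=0$, then
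$u(y)\neq 0$ and $(z/u(y))^q=\sqrt{-1}$, so $z/u(y)$ is not real, and the claim holds
again.

Thus $G\circ\omega$ and $H$ are homotopic as maps $\omega^{-1}(\partial V)\to E$. By
(D4), the first of them extends to a map $\omega^{-1}(V)\to E$. Combining this
extension with $G\circ\omega$ on $\omega^{-1}(Y\setminus{\rm int}\,V)$, we get a map
$\Phi:Y(q,f)\to E$ which extends $g\circ\omega$.

It remains to make the cover good by perturbing $f$. Define $\Phi$ also on
$A\times\co$ by $\Phi(y,z)=g(y)$, and extend it by the Tietze theorem to a map
$\Phi:Y\times\co\to\re^{n+1}$. The open set $\Phi^{-1}(E)$ contains $Y(q,f)$. By
compactness it contains $Y(q,f')$ for all $f'$ close enough to $f$, and then $\Phi$
provides the required extension over $Y(q,f')$. By (D2) we can take such an $f'$ to
be the first coordinate of a light map $X\to\co\times\re^n$ close to $(f,0)$. The zero
set of $f'$ then has a light map to $\re^n$, so its dimension is at most $n$ by (D1).
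Hence $Y(q,f')$ is good by Proposition \ref{root}.
\end{proof}

\section{Proof of Theorem \ref{main-th}}

\begin{proof}[Sufficiency]
Assume that $\p X\leq n$. Being $(n+2)$-dimensional, $X$ contains a closed set $F$
with $\dim F=n$. The space $Y_0=X$, with the trivial group ($m_0=1$) and the
function $w_0(x)={\rm dist}(x,F)$, is a good cyclic cover of $X$. We construct
inductively good cyclic covers $Y_{k+1}=Y_k(q_k,f_k)$, with groups $C_{m_{k+1}}$,
$m_{k+1}=m_kq_k$, and functions $w_{k+1}$.

Fix an enumeration $(j_k,l_k)$, $k\geq 0$, of all pairs of non-negative integers such
that $j_k\leq k$. As soon as $Y_j$ is constructed, choose a dense sequence
$\phi_{j,0},\phi_{j,1},\dots$ in the space of maps $Y_j\to\re^{n+1}$. To pass from
$Y_k$ to $Y_{k+1}$, let $\psi_k:Y_k\to\re^{n+1}$ be the projection $Y_k\to Y_{j_k}$
followed by $\phi_{j_k,l_k}$, and apply Proposition \ref{step} to the restriction of
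$\psi_k$ to $\{y:|\psi_k(y)|\geq 1\}$.

Let $Z=\varprojlim Y_k$, with projections $\rho_k:Z\to Y_k$. Since every $q_k>1$, the
inverse limit of the epimorphisms $C_{m_{k+1}}\to C_{m_k}$, $\zeta\mapsto\zeta^{q_k}$,
is $A_p$. By the formula in Proposition \ref{root}, the actions on the $Y_k$ combine
to a continuous action of $A_p$ on $Z$. The map $\rho_0:Z\to X$ is invariant and onto.
If two points $(y_k)$ and $(y'_k)$ of $Z$ lie over the same point of $X$, then the
closed sets $\{\gamma\in A_p:\gamma y_k=y'_k\}$ are non-empty and decreasing, so they
have a common element. Thus the fibers of $\rho_0$ are the orbits, and $Z/A_p=X$.

By induction, every $w_k$ vanishes over $F$ and every projection $Y_k\to X$ is
one-to-one over $F$. So $Z$ contains a copy of $F$, and $\dim Z\geq n$.

To prove that $\dim Z\leq n$, let $g:A\to S^n$ be a map from a closed subset $A$ of
$Z$. By the Stone--Weierstrass theorem, the maps $Z\to\re^{n+1}$ that factor through
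some $\rho_j$ are dense. Hence so are the maps $\psi_k\circ\rho_k$. Approximating a
Tietze extension of $2g$, we find $k$ with $|\psi_k\circ\rho_k-2g|<1$ on $A$. Then
$g$ is homotopic in $E$ to $\psi_k\circ\rho_k|A$, and $|\psi_k|\geq 1$ on $\rho_k(A)$.
By the choice of $Y_{k+1}$, the map $\psi_k\circ\rho_k|A$ extends to a map
$Z\to Y_{k+1}\to E$. By (D4), $g$ also extends to a map $Z\to E$, and hence to a map
$Z\to S^n$. So $\dim Z\leq n$ by (D3).
\end{proof}

\begin{proof}[Necessity]
This direction is well known, and we recall the argument. Let $X=Z/A_p$ with
$\dim Z=n$, let $F\subset X$ be closed, and put $R=\z[\frac1p]$. Denote by $F_k$ and
$F_\infty$ the preimages of $F$ in $Z_k=Z/p^kA_p$ and in $Z$. The space $X$ is the
quotient of $Z_k$ by a group of order $p^k$. The induced homomorphism
$H^{n+1}(X,F;R)\to H^{n+1}(Z_k,F_k;R)$ followed by the transfer is multiplication by
$p^k$ \cite[Chapter III]{bredon}, so this homomorphism is injective. Since
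$Z=\varprojlim Z_k$, the continuity of \v{C}ech cohomology shows that $H^{n+1}(X,F;R)$
embeds in $H^{n+1}(Z,F_\infty;R)=0$. Thus $\p X\leq n$.
\end{proof}

\section{Concluding remarks}

There are compacta $X$ with $\dim X=3$ and $\p X=1$, see for instance
\cite{levin-free}. Hence the case $n=1$ of Theorem \ref{main-th} gives

\begin{corollary}
For every prime $p$, the group $A_p$ acts on a $1$-dimensional compactum with a
$3$-dimensional orbit space.
\end{corollary}

Together with Theorem \ref{main-th}, this answers affirmatively both questions in the
first problem at the end of \cite{levin-main}. It also answers the first question at
the end of \cite{levin-abelian}, where the acting group is allowed to be any abelian
Cantor group.

The action constructed in Section 4 is free over the complement of the
$n$-dimensional $\sigma$-compact set $F\cup\bigcup_k f_k^{-1}(0)$, because no $w_k$
vanishes there. One cannot ask for a free action in general: by \cite{levin-free},
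some $3$-dimensional compactum $X$ with $\p X=1$ is not the orbit space of a free
action of $A_p$ on a $1$-dimensional compactum. We have not addressed the second
problem of \cite{levin-main}, which asks whether the action can be free outside the
preimage of a set of dimension at most $n-1$.

\end{document}
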